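\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{result}{Result}
\newtheorem*{criterion}{Noncrossed Product Criterion}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{A Short Route to Explicit Noncrossed Product Division Algebras}
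\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Preface}

A finite-dimensional division algebra is a crossed product if one of its maximal subfields is Galois over the centre. Hamilton's quaternions have this property, and so do all division algebras over number fields. The first algebras without it were the generic division algebras of Amitsur \cite{Am}. Jacob and Wadsworth \cite{JW1} found others by means of valuations, and Brussel \cite{Br} showed that they exist over $\Q(t)$ and $\Q\ls{t}$. In these two later papers the noncrossed product is given by its Brauer class.

Hanke's thesis \cite{H1} constructs the division algebra itself, as an iterated twisted function field or Laurent series ring
\begin{equation*}\tag{$*$}
C(x_1;\wt\sigma_1)\cdots(x_r;\wt\sigma_r)\quad\text{or}\quad
C\ls{x_1;\wt\sigma_1}\cdots\ls{x_r;\wt\sigma_r}.
\end{equation*}
He calls an example \emph{explicit} if one can compute in it and produce a multiplication table. His main result, with the indices and exponents spelled out, is contained in the following statement.

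\begin{result}
There are noncrossed products of both forms $(*)$, with centres $\Q(t_1,\dots,t_r)$ and $\Q\ls{t_1}\cdots\ls{t_r}$ respectively, in each of these cases:
\begin{enumerate}
\item $r=1$ or $r=2$, index and exponent $8$;
\item $r=3$, index $16$ and exponent $8$;
\item $r=1$, index $d$ and exponent $e$, where $p^2\mid e\mid d\mid e^2/p$ for a prime $p$, and $8\mid e$ if $p=2$.
\end{enumerate}
The algebras in \textup{(1)} and \textup{(2)} are explicit.
\end{result}

It rests on the central theorem of the thesis, \cite[Theorem 5.20]{H1}.

\begin{criterion}
If an inertially split valued division algebra $D$ with centre $F$ is a crossed product, then some maximal subfield of its residue algebra $\bar D$ is Galois over $\bar F$. For Henselian $F$ the converse holds.
\end{criterion}

We give short proofs of both statements, with no restriction on the valuation or the residue field. The existing proofs are hard at two places.

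The first is inseparability in the Criterion. The valuation only yields a maximal subfield of $\bar D$ that is \emph{normal} over $\bar F$. To obtain a Galois one, the thesis follows Saltman \cite[Lemma 3]{Sa2} and quotes a lemma on cyclic $p$-algebras \cite[Lemma 6]{Sa1}, whose proof it leaves out on account of its difficulty. The later treatments \cite{H4,HNW} rely on the same result, and Coyette \cite{Co} excludes the problem by a hypothesis on the characteristic.

The second is the construction of the automorphisms $\wt\sigma_i$. For the example with $r=2$ in \cite{H1} (see also \cite{H2}), norm equations are solved by computer and the relations of a factor set are then checked over several pages. The example with $r=1$ and index $9$ in \cite{H3} has a short noncrossed product proof, but its automorphism is a computer-generated table whose relations are left to be verified. Coyette avoids these computations by using local invariants, and in return her algebras are not explicit.

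We settle both points with one classical identity, the equation satisfied by $a+z$ in a cyclic algebra (Lemma \ref{lem:id}). In characteristic $p$ it produces the required Artin--Schreier element. Over $\Q$ it produces a suitable biquadratic field inside a cyclic algebra. The $\wt\sigma_i$ are then restrictions of inner automorphisms, so there are no factor set relations to check.

\begin{example}
Let $A$ be the $\Q$-algebra generated by $\omega$ and $z$ with
\[ ((\omega^2-2)^2-2)^2=2,\qquad z\omega=(\omega^3-3\omega)z,\qquad z^8=-165, \]
and put
\[ y=\omega^2-2,\qquad \xi=(y+z)^2-2,\qquad z_1=yz,\qquad z_2=\xi\omega\xi+13\omega. \]
Then $\Q(\xi)\cong\Q(\sqrt{30},\sqrt{-22})$, and its centralizer $C$ is the quaternion algebra $(\xi+2,\,2\xi^2-4)$ over this field. The $\Q(s_1^2,s_2^2)$-subalgebra of $A\otimes\Q(s_1,s_2)$ generated by $C$, $x_1=z_1s_1$ and $x_2=z_2s_2$ is a noncrossed product of the form $(*)$, with index and exponent $8$.
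\end{example}

The new parts of this paper are this example, which takes the place of Hanke's, and the proof in the appendix. The other steps are condensed forms of known arguments, which are credited where they occur. Global class field theory is used only for part (3) of the Result. The Lift Theorem and the Embedding Theorem of \cite{H1}, and its existence results over other number fields, are neither needed nor reproved.

\section{Preliminaries and notation}

Division algebras and simple algebras are finite-dimensional over their centres. We write $Z(A)$ for the centre of $A$ and $C_A(K)$ for the centralizer of $K$. The Skolem--Noether theorem, the double centralizer theorem and the basic properties of splitting fields and cyclic algebras \cite[Chapters 12--15]{Pi} are used freely. We also need two textbook facts.

\begin{fact}[Wedderburn, {\cite[(16.9)]{Lam}}]\label{f:wed}
The minimal polynomial over the centre of an element $a$ of a division algebra $D$ is a product of factors $X-a_l$ with each $a_l$ conjugate to $a$ in $D$.
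\end{fact}

\begin{fact}[{\cite[Chapter IV, \S2]{Se}}]\label{f:tame}
Let $G$ be the group of a finite Galois extension of a local field whose residue field has $q$ elements, and suppose that the inertia group $I$ has order prime to $q$. Then $I$ is cyclic, and $G/I$ is generated by the Frobenius, which acts on $I$ as the $q$-th power. Hence $G$ is abelian if and only if $|I|$ divides $q-1$.
\end{fact}

The following identity is the familiar formula for the reduced characteristic polynomial of $a+z$ in a cyclic algebra.

\begin{lemma}\label{lem:id}
Let $a$ and $z$ be elements of a ring, with $z$ invertible. Suppose that the elements $a_l=z^{-l}az^l$, $0\le l<n$, commute with one another, and write $\prod_l(X-a_l)=\sum_l X^lc_l$. Then $\sum_l(a+z)^lc_l=z^n$.
\end{lemma}

\begin{proof}
Let $\lambda$ be left multiplication by $a+z$ and $\rho_l$ right multiplication by $a_l$. These operators commute, and $(\lambda-\rho_l)(z^l)=z^{l+1}$. Apply $\prod_l(\lambda-\rho_l)$ to $1$.
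\end{proof}

\section{Subfields of valued division algebras}

Let $D$ be a division algebra with centre $F$ and a valuation $v$ of arbitrary rank. For a division subring $L$ we write $V_L$, $\bar L$ and $\Gamma_L$ for its valuation ring, residue ring and value group. For division rings $F\subseteq L\subseteq L'\subseteq D$ one has the fundamental inequality \cite[Chapter 1, Lemma 18]{Sch}
\begin{equation}\label{eq:fund}
[\bar L':\bar L]\,|\Gamma_{L'}:\Gamma_L|\le[L':L].
\end{equation}
Put $Z=Z(\bar D)$. Conjugation by $a\in D^\times$ induces an automorphism $\bar\iota_a$ of $\bar D$, and $v(a)\mapsto\bar\iota_a|_Z$ defines a homomorphism $\theta_D\colon\Gamma_D/\Gamma_F\to\Aut(Z/\bar F)$.

\begin{defn}
$D$ is \emph{inertially split} if $[D:F]=[\bar D:\bar F]\,|\Gamma_D:\Gamma_F|$, the extension $Z/\bar F$ is separable, and $\theta_D$ is bijective.
\end{defn}

This is one of the equivalent conditions by which \cite{H1} defines the term. By \cite[Lemma 5.1]{JW2} and \cite{Mo} it holds if and only if $D$ is split by an inertial extension of the Henselization of $F$. Here a finite extension is called \emph{inertial} if its residue extension is separable and of the same degree.

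The next proposition is proved in the appendix.

\begin{prop}\label{prop:ng}
Let $B$ be a division algebra whose centre is a finite separable extension of a field $k$. If $B$ has a maximal subfield normal over $k$, then it has one that is Galois over $k$.
\end{prop}

\begin{theorem}\label{thm:crit}
Let $D$ be inertially split.
\begin{enumerate}
\item If $D$ is a crossed product, then $\bar D$ has a maximal subfield Galois over $\bar F$.
\item If $F$ is Henselian and $\bar D$ has a maximal subfield Galois over $\bar F$ with group $G$, then $D$ has an inertial maximal subfield Galois over $F$ with group $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $a\in V_D$ let $f_a=\prod(X-a_l)$ be the minimal polynomial over $F$, factored as in Fact \ref{f:wed}. The $a_l$ lie in $V_D$, so $f_a\in V_F[X]$. If $\bar a\in Z$, then all $\bar a_l$ lie in $Z$. Thus $Z/\bar F$ is normal, hence Galois, and $|\Gamma_D:\Gamma_F|=[Z:\bar F]$. With $n=\deg D$ we get $n^2=[\bar D:Z][Z:\bar F]^2$. So the maximal subfields of $\bar D$ have degree $n$ over $\bar F$.

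(1) Let $L$ be a maximal subfield of $D$ that is Galois over $F$. For $a\in V_L$ the polynomial $f_a$ splits over $V_L$. Hence $\bar L$ is normal over $\bar F$, and so is the field $M=\bar LZ$. For $a\in L^\times$ the map $\bar\iota_a$ fixes $\bar L$ pointwise and restricts to an automorphism of $M$. As $\theta_D$ is injective, this gives at least $|\Gamma_L:\Gamma_F|$ different automorphisms of $M/\bar L$. Therefore
\[ [M:\bar F]\ \ge\ |\Gamma_L:\Gamma_F|\,[\bar L:\bar F]\ =\ n. \]
The last step holds because equality in \eqref{eq:fund} for $D/F$ forces equality for $D/L$ and $L/F$. So $M$ is a maximal subfield of $\bar D$, and Proposition \ref{prop:ng} applies.

(2) Write the given subfield as $\bar F(\bar a)$ with $a\in V_D$, and put $L=F(a)$. Then $n\ge[L:F]\ge[\bar L:\bar F]\ge n$, so $L$ is an inertial maximal subfield with $\bar L=\bar F(\bar a)$. The polynomial $\bar f_a$ has $n$ distinct roots in $\bar L$, and by Hensel's lemma they lift to roots of $f_a$ in $L$. Hence $L/F$ is Galois. The map $\Gal(L/F)\to G$ is injective because these roots have distinct residues, so it is bijective.
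\end{proof}

The use of the field $\bar LZ$ goes back to \cite[Theorem 5.15(b)]{JW2}, and the degree count is essentially the one in \cite[\S5]{H1}.

\section{Subfields of division algebras over number fields}

The following lemma is Brussel's argument \cite{Br}. We arrange it around cyclic embeddability, as is done in \cite{HS} and in the marginal notes to \cite[\S7]{H1}.

\begin{lemma}\label{lem:arith}
Let $K/k$ be a cyclic extension of number fields of prime degree $p$ that lies in no cyclic extension of $k$ of degree $p^2$. Let $C$ be a division algebra of degree $m$ with centre $K$. For $i=0,1$ let $\qq_i$ be a prime of $k$, unramified in $K$ and of norm $q_i$ prime to $m$, such that $C\otimes_kk_{\qq_i}$ is a division ring. If
\[ q_0\equiv1\bmod m\qquad\text{and}\qquad p\ \Big|\ \frac{m}{\gcd(m,q_1-1)}, \]
then no maximal subfield of $C$ is Galois over $k$.
\end{lemma}

\begin{proof}
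Suppose that $M$ is one, with group $G$. Then $M\otimes_kk_{\qq_i}$ is a field, Galois over $k_{\qq_i}$ with group $G$. Its inertia group $I_i$ fixes $K$, so $|I_i|$ divides $m$. Fact \ref{f:tame} at $\qq_0$ shows that $G$ is abelian. At $\qq_1$ it then shows that $|I_1|$ divides $q_1-1$. So the fixed field of $I_1$, which is cyclic over $k$, has degree divisible by $p$ over $K$. This contradicts the hypothesis on $K/k$.
\end{proof}

\begin{remark}\label{rem:emb}
The hypothesis on $K/k$ holds if a real place of $k$ ramifies in $K$, or if a prime of norm $\equiv1+p\bmod p^2$ does. Indeed, in a cyclic extension of degree $p^2$ containing $K$, that place would have an inertia group of order $p^2$. This is impossible for a real place, and for the prime it is excluded by Fact \ref{f:tame}.
\end{remark}

\section{Direct constructions}

\subsection{Twisted function fields and Laurent series rings}

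The algebras below are Tignol's generic abelian extensions \cite{Ti}. They are built from the same data in \cite[\S4]{H4} and \cite[\S1]{Co}. We realize them inside a scalar extension, by the usual loop algebra construction for a graded algebra, so that their properties can be read off.

Let $A$ be a central simple $k$-algebra and $K\subseteq A$ an abelian field extension of $k$ such that $C=C_A(K)$ is a division ring. Write $\Gal(K/k)=\langle\sigma_1\rangle\times\dots\times\langle\sigma_r\rangle$ with $\sigma_i$ of order $n_i$, and choose $z_i\in A^\times$ such that conjugation by $z_i$ induces $\sigma_i$ on $K$. For $\mu\in\Z^r$ put $z^\mu=z_1^{\mu_1}\cdots z_r^{\mu_r}$, and use the same notation for other $r$-tuples. The sets
\[ A_\mu=\{a\in A\mid ab=\sigma^\mu(b)a\text{ for all }b\in K\}=Cz^\mu \]
depend only on $\sigma^\mu$. They satisfy $A_\mu A_\nu\subseteq A_{\mu+\nu}$, and their nonzero elements are invertible. With $\Lambda=\{\mu\mid0\le\mu_i<n_i\}$ we have $A=\bigoplus_{\mu\in\Lambda}A_\mu$. Indeed, the summands are distinct eigenspaces for right multiplication by a primitive element of $K$ on the left $K$-space $A$, and $[A:k]=[C:k][K:k]$.

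Let $s_1,\dots,s_r$ be indeterminates and $t_i=s_i^{n_i}$. Take either
\begin{align*}
F&=k(t_1,\dots,t_r), & F'&=k(s_1,\dots,s_r),\qquad\text{or}\\
F&=k\ls{t_1}\cdots\ls{t_r}, & F'&=k\ls{s_1}\cdots\ls{s_r}.
\end{align*}
In both cases the $s^\mu$ with $\mu\in\Lambda$ form an $F$-basis of $F'$. We define the $F$-subalgebra
\begin{equation}\label{eq:D}
D=\bigoplus_{\mu\in\Lambda}A_\mu\otimes_kFs^\mu\ \subseteq\ A\otimes_kF'.
\end{equation}

\begin{theorem}\label{thm:constr}
$D$ is a division algebra with centre $F$. It has the form $(*)$, where $x_i=z_is_i$ and $\wt\sigma_i$ is conjugation by $z_i$. Moreover
\[ \ind D=\deg A\qquad\text{and}\qquad \exp A\mid\exp D\mid\lcm(\exp A,[K:k]). \]
$D$ is a crossed product if and only if $C$ has a maximal subfield Galois over $k$.
\end{theorem}

\begin{proof}
By \eqref{eq:D} the natural map $D\otimes_FF'\to A\otimes_kF'$ is bijective. So $D$ is central simple over $F$, of the same degree as $A$.

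Expand the elements of $D$ as iterated Laurent series $\sum a_\mu s^\mu$; then $a_\mu\in A_\mu$. Order the exponents lexicographically, comparing $\mu_r$ first. The lowest coefficient of a nonzero element is invertible. Hence $D$ has no zero divisors, and the lowest exponent is a valuation with
\[ \bar D=C,\quad\bar F=k,\quad\Gamma_D=\Z^r,\quad\Gamma_F=\textstyle\prod_in_i\Z,\quad\theta_D(\mu)=\sigma^\mu. \]
Thus $D$ is an inertially split division algebra. Theorem \ref{thm:crit} gives one direction of the last assertion. Conversely, a maximal subfield $M$ of $C$ that is Galois over $k$ gives the Galois maximal subfield $M\otimes_kF$ of $D$.

We have $A_\mu s^\mu=Cx^\mu$ and
\[ x_ic=\wt\sigma_i(c)x_i\quad(c\in C),\qquad x_ix_j=u_{ij}x_jx_i,\quad u_{ij}=z_iz_jz_i^{-1}z_j^{-1}\in C^\times. \]
In the Laurent case $D$ consists of all iterated series $\sum c_\mu x^\mu$ with $c_\mu\in C$. In the rational case it consists of the quotients of polynomials $\sum c_\mu x^\mu$ by nonzero elements of $k[t_1,\dots,t_r]$. These are the rings $(*)$.

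Finally, a look at lowest terms shows that division algebras over $k$ remain division algebras over $F'$. So $\exp A=\exp(D\otimes_FF')$, which divides $\exp D$. The Brauer classes of $D$ and $A\otimes_kF$ become equal over $F'$, so their difference is killed by $[F':F]=[K:k]$.
\end{proof}

\subsection{Noncrossed products with index $8$ and exponent $8$}\label{sec:8}

Let $\zeta$ be a primitive $32$nd root of unity, and put
\[ \omega=\zeta+\zeta^{-1},\qquad y=\omega^2-2=\zeta^2+\zeta^{-2},\qquad\rho=y^2-2=\zeta^4+\zeta^{-4}, \]
so that $\rho^2=2$. The group $(\Z/32)^\times/\{\pm1\}$ is cyclic of order $8$, and each of $3$ and $5$ generates it. Hence $E=\Q(\omega)$ is cyclic of degree $8$ over $\Q$, its group is generated by the automorphism $\tau$ induced by $\zeta\mapsto\zeta^3$, and the primes $3$ and $5$ are inert in $E$. Let $A$ be the cyclic algebra
\[ A=\bigoplus_{l=0}^7Ez^l,\qquad za=\tau(a)z\quad(a\in E),\qquad z^8=-165=-3\cdot5\cdot11. \]
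For $q=3,5$ the valuation of any norm from $E\otimes\Q_q$ is divisible by $8$. So $-165$ has order $8$ modulo norms, which means that $A\otimes\Q_q$ has exponent $8$. Therefore $A\otimes\Q_3$, $A\otimes\Q_5$ and $A$ are division algebras of exponent $8$.

From $\zeta^{16}=-1$ and $\tau(y)=y^3-3y$ we obtain
\begin{equation}\label{eq:rules}
z\rho=-\rho z,\qquad z^2y=-yz^2,\qquad z^4\omega=-\omega z^4,\qquad zy=(\rho-1)yz.
\end{equation}

\emph{The field $K$.} Put
\[ \xi=(y+z)^2-2=\rho+\rho yz+z^2. \]
The minimal polynomial of $y$ is $(X^2-2)^2-2$, so Lemma \ref{lem:id} with $n=4$ gives
\begin{equation}\label{eq:xi}
\xi^2=2+z^4.
\end{equation}
Hence $(\xi^2-2)^2=-165$, that is, $\xi^2+169\xi^{-2}=4$. It follows that
\[ (\xi+13\xi^{-1})^2=30,\qquad(\xi-13\xi^{-1})^2=-22. \]
So $K=\Q(\xi)$ is the biquadratic field $\Q(\sqrt{30},\sqrt{-22})$. Its group is generated by $\sigma_1\colon\xi\mapsto-\xi$ and $\sigma_2\colon\xi\mapsto13\xi^{-1}$.

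\emph{The algebra $C=C_A(K)$.} It has dimension $4$ over $K$. By \eqref{eq:rules} the elements $\ii=y+z$ and $\jj=\rho z^2$ anticommute. Both therefore commute with $\ii^2=\xi+2$, and $\jj^2=2z^4=2\xi^2-4$. So $C$ is the quaternion algebra $(\xi+2,\,2\xi^2-4)$ over $K$.

\emph{The elements $z_1,z_2$.} Put
\[ z_1=yz,\qquad z_2=\xi\omega\xi+13\omega. \]
By \eqref{eq:rules}, $z_1$ anticommutes with $\rho$ and $z^2$, hence with $\xi=\rho+\rho z_1+z^2$. So $z_1$ induces $\sigma_1$. The element $z_2$ is nonzero, since its coefficient of $z^4$ is $\tau^2(\omega)$. By \eqref{eq:rules} and \eqref{eq:xi},
\[ \xi z_2\xi=(2+z^4)(2-z^4)\omega+13\xi\omega\xi=169\omega+13\xi\omega\xi=13z_2. \]
So $z_2$ induces $\sigma_2$.

\begin{proof}[Proof of part \textup{(1)} of the Result]
Let $K_1=\Q(\xi-13\xi^{-1})=\Q(\sqrt{-22})$ and $C_1=C_A(K_1)$, a division algebra of degree $4$. The field $K_1$ is imaginary and unramified at $3$ and $5$. By Remark \ref{rem:emb}, Lemma \ref{lem:arith} applies with $p=2$, $m=4$, $q_0=5$ and $q_1=3$. So no maximal subfield of $C_1$ is Galois over $\Q$. The same holds for $C$, whose maximal subfields are maximal subfields of $C_1$.

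Now apply Theorem \ref{thm:constr} to $(A,K_1,z_1)$ and to $(A,K,z_1,z_2)$. It shows that
\[ C_1(x_1;\wt\sigma_1)\qquad\text{and}\qquad C(x_1;\wt\sigma_1)(x_2;\wt\sigma_2), \]
as well as the corresponding Laurent series rings, are noncrossed products of index and exponent $8$.

These algebras are explicit, since all their operations are carried out in $A\otimes F'$. For $r=2$, the $64$ elements $\xi^a\ii^b\jj^cz^\mu$ with $0\le a\le3$ and $b,c,\mu_1,\mu_2\in\{0,1\}$ form a $\Q$-basis of $A$. Its multiplication table comes from that of the basis $\omega^lz^{l'}$ by a rational change of basis. The elements $\xi^a\ii^b\jj^cx^\mu$ form an $F$-basis of $D$ with the same table, except that the product of elements with exponents $\mu$ and $\nu$ acquires the factor $t_1^{\mu_1\nu_1}t_2^{\mu_2\nu_2}$. For $r=1$ we have $C_1=C\oplus Cz_1z_2$, and the same basis of $A$ serves.
\end{proof}

\subsection{A noncrossed product with index $16$ and exponent $8$}

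As in \cite[\S13.2]{H1}, we adjoin a real quadratic field in which both primes split.

\begin{proof}[Proof of part \textup{(2)} of the Result]
Keep the notation of \S\ref{sec:8}. Embed $k=\Q(\sqrt{19})$ in $M_2(\Q)$ by $\sqrt{19}\mapsto\left(\begin{smallmatrix}0&19\\1&0\end{smallmatrix}\right)$, so that $z_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ induces its nontrivial automorphism. The field $k$ is real and has $\Q_3$ and $\Q_5$ among its completions. So $C_1\otimes k$ is a division algebra, and by Lemma \ref{lem:arith} none of its maximal subfields is Galois over $k$. In particular no maximal subfield of $C\otimes k$ is Galois over $\Q$.

Now $C\otimes k$ is the centralizer of the triquadratic field $K\otimes k$ in $A\otimes M_2(\Q)$, an algebra of degree $16$ and exponent $8$. Theorem \ref{thm:constr}, applied over $\Q$ with the explicit elements $z_1,z_2,z_3$, gives the assertion.
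\end{proof}

\subsection{Other indices and exponents}

Here we use two results of class field theory. The first is the classification of Brauer classes over number fields by local invariants with sum zero; the index and the exponent both equal the least common denominator of the invariants \cite[Chapter 18]{Pi}. The second is the Grunwald--Wang theorem \cite[Chapter X]{AT} in the following form. Given cyclic extensions, of degrees dividing $N$, of finitely many completions of $\Q$ other than $\Q_2$, there is a cyclic extension of $\Q$ of degree $N$ with these completions.

\begin{proof}[Proof of part \textup{(3)} of the Result]
Put $m=e/p$ and $N=d/m$, so that $p\mid N\mid e$. If $p$ is odd, let $\ell$ be a prime with $\ell\equiv1+p\bmod p^2$. If $p=2$, let $\ell$ be the real place. Choose distinct odd primes $q_0,q_1\ne\ell$ with $q_0\equiv1$ and $q_1\equiv-1\bmod m$. All these primes exist by Dirichlet's theorem. Note that $p$ divides $m/\gcd(m,q_1-1)=m/\gcd(m,2)$.

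Choose $K/\Q$ cyclic of degree $N$, with local degree $p$ at $q_0$, $q_1$ and $\ell$, unramified at $q_0,q_1$ and ramified at $\ell$. These three places split completely in the subfield $k$ with $[K:k]=p$.

Let $A$ be the central simple $\Q$-algebra of degree $d$ with invariants $1/e$ at $q_0$, $-1/e$ at $q_1$ and $0$ elsewhere. It has exponent $e$. The invariants of $A\otimes K$ are $\pm1/m$ above $q_0,q_1$ and $0$ elsewhere. So $A$ is split by an extension of $K$ of degree $m$. This extension has degree $d$ over $\Q$ and therefore embeds in $A$. The algebra $C=C_A(K)$ has degree $m$ and is similar to $A\otimes K$. Hence $C$ and its completions above $q_0,q_1$ are division algebras.

By Lemma \ref{lem:arith} and Remark \ref{rem:emb}, no maximal subfield of $C$ is Galois over $k$, let alone over $\Q$. Theorem \ref{thm:constr}, applied over $\Q$, gives noncrossed products of index $d$ and exponent $e$.
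\end{proof}

\appendix
\section{Inseparable subfields}

We prove Proposition \ref{prop:ng}. Removing the inseparability in steps of degree $p$ is Saltman's plan \cite[Lemma 3]{Sa2}. The idea of shifting the inseparable generator by a suitable $p$-power comes from Chapman, Florence and McKinnie \cite{CFM}, who use it to find a common cyclic splitting field of several symbol algebras over one field. The next lemma is an analogue, for a Galois extension, of their lemma on simultaneous Artin--Schreier congruences. We write $\wp(x)=x^p-x$.

\begin{lemma}\label{lem:wp}
Let $L/P$ be a finite Galois extension in characteristic $p$. Then $L=Pw+\wp(L)$ for some $w\in L$.
\end{lemma}

\begin{proof}
Let $n=[L:P]$ and let $b$ generate a normal basis. Then $b,b^p,\dots,b^{p^{n-1}}$ is a $P$-basis of $L$. Otherwise a nonzero additive polynomial over $P$ of degree at most $p^{n-1}$ would vanish at $b$, and hence at all $p^n$ linear combinations over $\F_p$ of the conjugates of $b$. Modulo $\wp(L)$ every element is congruent to its $p$-th power. So for $l<n$ every element of $Pb^{p^l}$ is congruent to an element of $Pw$, where $w=b^{p^{n-1}}$.
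\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ng}]
Among the maximal subfields of $B$ that are normal over $k$, choose $L$ with least inseparable degree. Write $L=SP$ with $S/k$ Galois and $P/k$ purely inseparable \cite[Chapter V, Proposition 6.11]{Lang}. Suppose that $P\ne k$, and let $p$ be the characteristic. Choose $k\subseteq P_0\subset P$ with $[P:P_0]=p$, and write $P=P_0(\beta)$, so that $\beta^p\in P_0$. The field $L_0=SP_0$ is Galois over $P_0$ and has index $p$ in $L$. It contains $Z(B)$, since $Z(B)\subseteq S$. By Lemma \ref{lem:wp} there is $w\in L_0$ with $L_0=P_0w+\wp(L_0)$. Put $y=\beta+w$, so that $L=L_0(y)$ and $y^p\in L_0$.

Let $\varphi$ be conjugation by $y$ on $C_B(L_0)$. This algebra has centre $L_0$, so $\varphi\ne1$ and $(\varphi-1)^p=\varphi^p-1=0$. Hence it contains an element $x$ such that $x'=\varphi(x)-x$ is nonzero and fixed by $\varphi$. Then $\alpha=xx'^{-1}$ satisfies
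\[ y\alpha y^{-1}=\alpha+1. \]
The element $\wp(\alpha)$ commutes with $y$ and $L_0$, so it lies in $L$. It commutes with $\alpha$ while $y$ does not, so it lies in $L_0$. After subtracting an element of $L_0$ from $\alpha$, we may assume that $\wp(\alpha)=\lambda w$ with $\lambda\in P_0$.

Since $\prod_{l\in\F_p}(X-\alpha+l)=\wp(X)-\wp(\alpha)$, Lemma \ref{lem:id} with $a=\alpha$ and $z=-\lambda y$ gives $\wp(\alpha-\lambda y)=\wp(\alpha)-\lambda^py^p$; for $\lambda=0$ this is trivial. So $\gamma=\alpha-\lambda\beta=(\alpha-\lambda y)+\lambda w$ satisfies
\[ \wp(\gamma)=\lambda w-\lambda^p(\beta^p+w^p)+(\lambda^pw^p-\lambda w)=-\lambda^p\beta^p\in P_0. \]
The element $\gamma$ commutes with $L_0$ but not with $y$, so $\gamma\notin L_0$. Therefore $L_0(\gamma)$ is an Artin--Schreier extension of $L_0$ of degree $p$, and hence a maximal subfield of $B$. It is Galois over $P_0$, being the compositum of $L_0$ and $P_0(\gamma)$. So it is normal over $k$ with inseparable degree $[P_0:k]<[P:k]$, contrary to the choice of $L$. Thus $P=k$, and $L$ is Galois over $k$.
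\end{proof}

\end{document}
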